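\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Sharp Thresholds for Random Annulus Graphs and\\ the Geometric Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{random annulus graph} joins two of $n$ uniform points on the $t$-dimensional sphere when their distance lies between $b\rho$ and $a\rho$, where $\rho=(\log n/n)^{1/t}$ and $0<b<a$. The \emph{geometric block model} (GBM) splits the points into two hidden clusters, and joins them up to distance $a\rho$ within a cluster and $b\rho$ across clusters. Galhotra, Mazumdar, Pal and Saha found the connectivity threshold of the first model for $t=1$. They left constant-factor gaps for connectivity when $t\ge2$, and for cluster recovery in every dimension. We close both gaps.

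For $t\geq2$ we show that the connectivity threshold is $a^t-b^t=\psi(t)$, where $\psi(t)$ is the area of the unit sphere $S^t$ divided by the volume of the unit $t$-ball. At average degree $\log n+c$, the probability of connectivity tends to $\exp(-e^{-c})$. On the circle of length one, with $a>1$, it tends to $\exp(-\frac23e^{-c})$.

We then determine the threshold for exact recovery in the GBM when only the graph is observed, and attain it in time $O(n\log^2n)$. On the circle the conditions are $a>1$ and $a-b>1/2$, the same as when the locations are known. For $t\ge2$ they are $a^t-b^t>\psi(t)$ and $a^t+b^t>2\psi(t)$, and only the first is needed when the locations are known. The main tool is a rigidity theorem for maps that preserve adjacency outside a set of bounded volume.
\end{abstract}

\section{Introduction}
For random graphs with independent edges, the thresholds for connectivity and for community recovery are known exactly. An Erd\H{o}s--R\'enyi graph becomes connected when its last isolated vertex disappears, and the stochastic block model has a sharp threshold for exact recovery that efficient algorithms attain \cite{ABH,MNS}. In geometric models, which go back to Gilbert \cite{Gil}, the edges are functions of random vertex locations and are strongly dependent. We determine both thresholds for the geometric models studied by Galhotra, Mazumdar, Pal and Saha \cite{GMPS}. Throughout, $0<b<a$ and the dimension $t$ are fixed, and ``with high probability'' (w.h.p.) means with probability $1-o(1)$.

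\paragraph{Vertex-Random Graphs.}
Place $n$ uniform points on a circle of length one, and join two of them if their distance is between $\frac{b\log n}{n}$ and $\frac{a\log n}{n}$. This is the vertex-random graph (VRG). By \cite{GMPS}, it is w.h.p.\ connected if $a>1$ and $a-b>1/2$, and w.h.p.\ disconnected if either inequality is reversed. We describe the transition at $a-b=1/2$ for $a>1$. Isolated vertices turn out to be the only obstruction. They come in clumps, and this produces a factor $2/3$ in the limit law that has no counterpart for Erd\H{o}s--R\'enyi graphs.

\paragraph{The Geometric Block Model.}
In the geometric block model (GBM) of \cite{GMPS0}, the points form two hidden clusters of equal size. The connection radius is $\frac{a\log n}{n}$ inside a cluster and $\frac{b\log n}{n}$ between clusters. The task is to find the clusters from the graph. It is shown in \cite{GMPS} that this is impossible if $a<1$ or $a-b<1/2$, and that the bound is tight if the locations are revealed. Without the locations, the best guarantee we know of is that of the triangle-counting algorithm of \cite{GMPS} and its journal version \cite{GMPS2}. For $b=1$ it needs $a\ge8.96$, while the lower bound is $1.5$. \textbf{Does hiding the locations move the threshold?} We prove that on the circle it does not.

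Sharp thresholds have been found for several related models, following Abbe, Baccelli and Sankararaman \cite{ABS}. See Gaudio, Niu and Wei \cite{GNW}, Avrachenkov, Kumar and Leskel\"a \cite{AKL}, Gaudio and Jin \cite{GJ1,GJ2}, and Hoeneveld, Otto and Sala \cite{HOS}. In all of these works the algorithm is given the locations. For hidden locations, the spectral method of \cite{ABD} concerns dense graphs, and the algorithms of \cite{CTL} may query labels.

The difficulty near the threshold is that some regions, comparable in volume to a whole annulus, contain no vertices. Neighbor counts are misleading there. Our algorithm instead looks for any assignment of locations and labels that is consistent with a local sample of the graph. We show that every such assignment has the correct labels, because a wrong label forces more empty volume than occurs anywhere in the graph.

\paragraph{Higher Dimensions: Random Annulus Graphs.}
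On the sphere $S^t$, $t\ge2$, with radii $b(\frac{\log n}{n})^{1/t}$ and $a(\frac{\log n}{n})^{1/t}$, the VRG becomes the random annulus graph (RAG). It is shown in \cite{GMPS,GMPS2} that isolated vertices disappear at $a^t-b^t=\psi(t)$, for an explicit constant $\psi(t)$, and that the graph is w.h.p.\ connected if
\begin{equation}\label{eq:old}
(a/2)^t-b^t\ge8(t+1)\psi(t)\quad\text{and}\quad a>2b.
\end{equation}
We replace \eqref{eq:old} by the optimal condition $a^t-b^t>\psi(t)$, and we find the limit law in the critical window.\footnote{In \cite{GMPS2}, the second half of the zero-one law for isolated vertices is worded as a statement of connectivity. We read it as asserting only that no vertex is isolated, as in \cite{GMPS}: the connectivity theorem of \cite{GMPS2} keeps the hypothesis \eqref{eq:old}, and the text presents the exact threshold as a hard problem. Parts (i) and (iii) of our Theorem~\ref{thm:rag} go beyond either reading.} For $t=2$, the requirement $a^2\ge384+4b^2$ becomes $a^2>4+b^2$. For ordinary random geometric graphs, where $b=0$, such laws are classical \cite{Pen}, and Hu \cite{Hu} recently proved them on spheres uniformly in the dimension. Penrose \cite{Pen2} treats connection probabilities that decrease with distance, a class that excludes annuli.

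We also find the recovery threshold of the GBM on $S^t$. In contrast to the circle, hiding the locations does move this threshold, precisely when $b^t<\psi(t)/2$.

Section~\ref{sec:main} states the results. Sections~\ref{sec:conn} and~\ref{sec:gbm} derive the connectivity and recovery theorems from a few lemmas. These lemmas are proved in Sections~\ref{sec:conn-detail} and~\ref{sec:gbm-detail}.

\section{Main Results}\label{sec:main}
For $t=1$, let $\bS$ be the circle of length one with the arc distance. For $t\ge2$, let $\bS$ be the unit sphere $S^t\subset\R^{t+1}$ with the Euclidean distance. Write $|\cdot|$ for volume, let $\omega_t$ be the volume of the unit ball of $\R^t$, and put
\[
\rho=\Big(\frac{\log n}{n}\Big)^{1/t},\qquad \psi(t)=\frac{|\bS|}{\omega_t}.
\]
Thus $\psi(1)=1/2$, and for $t\ge2$ this is the constant $\sqrt\pi(t+1)\Gamma(\frac{t+2}2)/\Gamma(\frac{t+3}2)$ of \cite{GMPS}.

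\begin{definition}[Vertex-Random and Random Annulus Graphs]
Give each of $n$ vertices $u$ an independent uniform location $X_u\in\bS$. Join two vertices when their distance lies in $[r_1,r_2]$. The resulting graph is ${\rm VRG}(n,[r_1,r_2])$ if $t=1$, and ${\rm RAG}_t(n,[r_1,r_2])$ if $t\ge2$.
\end{definition}

In the next two theorems $r_1=(b+o(1))\rho$ and $r_2=(a+o(1))\rho$. The edge probability $p_n$ then satisfies $np_n\sim\frac{a^t-b^t}{\psi(t)}\log n$. The constant $\kappa>0$ depends only on $t$ and $b/a$.

\begin{theorem}[Critical window of the VRG]\label{thm:vrg}
Let $t=1$ and $a>1$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $(1+\kappa)(a-b)>1/2$, then w.h.p.\ all non-isolated vertices lie in one component.
\item If $np_n-\log n\to c\in\R$, then the probability of connectivity tends to $\exp(-\frac23e^{-c})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Connectivity threshold of the RAG]\label{thm:rag}
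Let $t\ge2$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $(1+\kappa)(a^t-b^t)>\psi(t)$, then w.h.p.\ all non-isolated vertices lie in one component.
\item The graph is w.h.p.\ connected if $a^t-b^t>\psi(t)$, and w.h.p.\ disconnected if $a^t-b^t<\psi(t)$.
\item If $np_n-\log n\to c\in\R$, then the probability of connectivity tends to $\exp(-e^{-c})$.
\end{enumerate}
\end{theorem}

\begin{definition}[Geometric Block Model]
Let $V=V_1\sqcup V_2$ be a uniformly random partition of $n$ vertices into two clusters of size $n/2$. Give the vertices independent uniform locations in $\bS$. In ${\rm GBM}_t(r_s,r_d)$, two vertices of the same cluster are adjacent when their distance is at most $r_s$. Two vertices of different clusters are adjacent when their distance is at most $r_d$.
\end{definition}

An algorithm knows $a,b,t$ and sees only the graph. We call recovery \emph{impossible} if every estimator outputs $\{V_1,V_2\}$ with probability $o(1)$.

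\begin{theorem}[Recovery threshold on the circle]\label{thm:gbm1}
If $a>1$ and $a-b>1/2$, then w.h.p.\ the randomized Algorithm~\ref{alg} recovers the partition of ${\rm GBM}_1(a\rho,b\rho)$ in time $O(n\log^2n)$. If $a<1$ or $a-b<1/2$, then recovery is impossible.
\end{theorem}

The impossibility half is from \cite{GMPS}. Table~\ref{tab} shows the size of the improvement in the other half.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$b$&0.01&1&2&3&4&5&6&7\\\hline
Value of $a$ needed in \cite{GMPS,GMPS2}&3.18&8.96&12.63&15.9&18.98&21.93&24.78&27.57\\\hline
Threshold (Theorem~\ref{thm:gbm1})&1&1.5&2.5&3.5&4.5&5.5&6.5&7.5\\\hline
\end{tabular}
\caption{Exact recovery on the circle from the graph alone.}\label{tab}
\end{table}

\begin{theorem}[Recovery threshold in higher dimensions]\label{thm:gbmt}
Let $t\ge2$. If
\[
a^t-b^t>\psi(t)\quad\text{and}\quad a^t+b^t>2\psi(t),
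\]
then w.h.p.\ Algorithm~\ref{alg} recovers the partition of ${\rm GBM}_t(a\rho,b\rho)$ in time $O(n\log^2n)$. If $a^t-b^t<\psi(t)$ or $a^t+b^t<2\psi(t)$, then recovery is impossible.
\end{theorem}

The constants in the algorithm depend only on $a,b,t$. One of them comes from a compactness argument, and we give no numerical bound on it. We do not treat the cases of equality in Theorems~\ref{thm:gbm1} and~\ref{thm:gbmt}.

\section{Connectivity of Vertex-Random and Random Annulus Graphs}\label{sec:conn}
We first fix conventions for the rest of the paper. Put $L=\log n$, $\lambda=1/|\bS|$ and $\nu_r=\omega_tr^t$, so that $\lambda\nu_r=r^t/\psi(t)$. \emph{From now on all distances on $\bS$ are divided by $\rho$.} The radii then tend to $a$ and $b$, and a region of volume $s$ contains $\lambda sL$ vertices on average. The \emph{chart} at $z\in\bS$ is the orthogonal projection to the tangent space at $z$, or arc length if $t=1$. It sends $z$ to $0\in\R^t$. On a ball of fixed radius about $z$, it changes distances and volumes by factors $1+o(1)$.

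For fixed $\epsilon>0$, the \emph{$\epsilon$-cells} are the Voronoi cells of a maximal $\epsilon/2$-separated subset of $\bS$. Each has diameter at most $\epsilon$ and contains an open ball of radius $\epsilon/4$. So there are $O(n)$ cells, and a ball of fixed radius meets $O(1)$ of them.

Let $g$ be the number of clusters: $g=2$ for the GBM, and $g=1$ for the VRG and the RAG, which we both call annulus graphs. A \emph{site} is a pair consisting of a cell and a cluster. It contains the vertices of that cluster in that cell, and its volume is the volume of the cell.

The use of cells and of volume bounds for small components follows the usual treatment of random geometric graphs \cite{Pen}. Occupancy bounds like part (a) below also drive the analysis in \cite{GNW}. In part (b), it is essential that $N$ does not depend on $K$.

\begin{lemma}\label{lem:occ}
Fix $\epsilon>0$ and $\xi\in(0,1)$. There is $N=N(\epsilon,\xi)$, and for every $K$ there are $\gamma,C>0$, such that w.h.p.\ every ball $B$ of radius $K$ has the following properties.
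\begin{enumerate}[label=(\alph*),nosep]
\item Call a site \emph{light} if it has fewer than $\gamma L$ vertices. The light sites meeting $B$ have total volume at most $g/\lambda+\xi$.
\item Call a site \emph{irregular} if its number of vertices is not within a factor $1\pm\xi$ of its mean. At most $N$ irregular sites meet $B$.
\item $B$ contains at most $CL$ vertices.
\end{enumerate}
\end{lemma}

The next lemma confines all obstructions to connectivity to bounded regions.

\begin{lemma}\label{lem:holes}
Consider an annulus graph or a GBM, and assume $a>1$ if $t=1$. There are constants $K_0,K_1$ such that w.h.p.\ there is a family of open balls, called \emph{holes}, with the following properties. The holes have radii at most $K_0$ and mutual distances greater than $3a$. Any two vertices outside the holes are joined by a path that stays within distance $K_1$ of a shortest geodesic between them.
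\end{lemma}

A component with an edge needs more empty space than an isolated vertex. To express this, let $S_\epsilon=\{z\in\R^t:b+3\epsilon\le\|z\|\le a-3\epsilon\}$.

\begin{lemma}\label{lem:expand}
There is $\kappa=\kappa(t,b/a)>0$ such that, for all small $\epsilon$, every compact $A\subset\R^t$ of diameter at least $b/2$ satisfies $|A+S_\epsilon|-|A|\ge(1+\kappa)(\nu_a-\nu_b)$.
\end{lemma}

Finally we count isolated vertices. Lemma~\ref{lem:second} is the second moment computation of \cite{GMPS}, with one further case.

\begin{lemma}\label{lem:second}
Each of the following counts is $n^{1-\mu+o(1)}$ w.h.p., provided that $\mu<1$:
\begin{enumerate}[label=(\alph*),nosep]
\item the isolated vertices of the annulus graph, with $\mu=(a^t-b^t)/\psi(t)$;
\item for $t=1$, the vertices followed by an empty arc of length $a$, with $\mu=a$;
\item the isolated vertices of the GBM in a given cluster, with $\mu=(a^t+b^t)/(2\psi(t))$.
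\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:window}
Suppose that $np_n-L\to c$. The probability that the annulus graph has no isolated vertex tends to $\exp(-e^{-c})$ if $t\ge2$, and to $\exp(-\frac23e^{-c})$ if $t=1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:vrg} and~\ref{thm:rag}]
In both theorems, the hypothesis of (i) says that $(1+\kappa)(\nu_a-\nu_b)>1/\lambda+\xi$ for some $\xi>0$. By Lemma~\ref{lem:holes}, the vertices outside the holes lie in one component, and every other component lies in a single hole.

Suppose that a component $\mathcal C$ inside a hole has an edge. Fix a small $\epsilon$ and work in the chart at the center of the hole. Let $A$ be the closure of the union of the $\epsilon$-cells that contain a vertex of $\mathcal C$. Its diameter is at least $b/2$. Consider a vertex in a cell that meets $A+S_\epsilon$. Its distance from some vertex of $\mathcal C$ is between $b+\epsilon-o(1)$ and $a-\epsilon+o(1)$, so it belongs to $\mathcal C$, and its cell lies in $A$. Hence all cells meeting $(A+S_\epsilon)\setminus A$ are empty. By Lemma~\ref{lem:expand} their volume exceeds $1/\lambda+\xi$ for large $n$. This contradicts Lemma~\ref{lem:occ}(a) with $K=K_0+2a$, and proves (i).

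Under the hypothesis of (i), connectivity is therefore w.h.p.\ equivalent to the absence of isolated vertices. Lemma~\ref{lem:window} gives the two limit laws. If $a^t-b^t>\psi(t)$, the expected number of isolated vertices is $n(1-p_n)^{n-1}=o(1)$. If $a^t-b^t<\psi(t)$, Lemma~\ref{lem:second}(a) applies.
\end{proof}

\section{The Geometric Block Model}\label{sec:gbm}
Let $G$ be the observed graph, $d_G$ its graph distance and $N_G(u)$ the set of neighbors of $u$. Put $\sigma_u=1$ on $V_1$ and $\sigma_u=-1$ on $V_2$.

\subsection{Impossibility results}
\begin{proof}[Proof of impossibility in Theorems~\ref{thm:gbm1} and~\ref{thm:gbmt}]
Suppose first that $a^t-b^t<\psi(t)$, or that $t=1$ and $a<1$. Following \cite{GMPS}, reveal the locations, and let $H$ be the annulus graph with radii $b,a$ on the same points. By Lemma~\ref{lem:second}(a) or (b), w.h.p.\ $H$ has $k\ge n^{\Omega(1)}$ components. Given the locations, $G$ is determined by the signs $\sigma_u\sigma_v$ on a spanning forest of $H$, so it takes at most $2^{n-k}$ values. The partition is uniform over at least $2^{n-1}/(n+1)$ possibilities. Any estimator therefore succeeds with conditional probability at most $(n+1)2^{1-k}=o(1)$.

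Now suppose that $a^t+b^t<2\psi(t)$. By Lemma~\ref{lem:second}(c), w.h.p.\ each cluster has at least $k$ isolated vertices of $G$, for some $k=k(n)\to\infty$. The law of the partition given $G$ is invariant under permutations of the isolated vertices. A partition with at least $k$ isolated vertices in each part has at least $k$ distinct images under these permutations. So its conditional probability is at most $1/k$, and any estimator succeeds with probability at most $1/k+o(1)$.
\end{proof}

If the locations are known and $H$ is connected, the partition can be read off along a spanning tree of $H$, as observed in \cite{GMPS}. So for $t\ge2$, Theorem~\ref{thm:rag} and the proof above show that the threshold with known locations is $a^t=\psi(t)+b^t$. This is below the threshold of Theorem~\ref{thm:gbmt} exactly when $b^t<\psi(t)/2$.

\subsection{A recovery algorithm}\label{sec:alg}
Assume from now on the recovery conditions of Theorem~\ref{thm:gbm1} or Theorem~\ref{thm:gbmt}. In both cases they imply
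\begin{equation}\label{eq:budget}
\frac2\lambda<\nu_a+\nu_b,\qquad
\frac2\lambda<\zeta_*:=\begin{cases}2(\nu_a-\nu_b),&t\ge2,\\ \min\{4(a-b),2a\},&t=1.\end{cases}
\end{equation}

A \emph{state} is a point $p=(x,\sigma)$ of $\Omega=\R^t\times\{\pm1\}$. We call $x$ its \emph{position} and write $\|p\|=\|x\|$. The two copies of $\R^t$ are the \emph{layers}, and each carries Lebesgue measure. For $p=(x,\sigma)$ and $p'=(x',\sigma')$, define
\begin{gather*}
h(p,p')=\begin{cases}\|x-x'\|-a,&\sigma=\sigma',\\ \|x-x'\|-b,&\sigma\ne\sigma',\end{cases}\\
\cN(p)=\{p':h(p,p')\le0\},\qquad \delta(p,p')=|\cN(p)\triangle\cN(p')|.
\end{gather*}
In the chart at a vertex $u$, each nearby vertex $w$ has a position $x_w$ and a \emph{true state} $p_w=(x_w,\sigma_w)$. Edges satisfy $h(p_w,p_{w'})\le o(1)$, and non-edges satisfy $h(p_w,p_{w'})\ge-o(1)$.

As in \cite{GMPS,DDHM}, we use neighbor counts to estimate geometric quantities. Our estimate of $\delta(p_w,p_{w'})$ is
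\[
\Delta(w,w')=\frac{2}{\lambda L}\,\#\big(N_G(w)\triangle N_G(w')\big).
\]

\begin{lemma}\label{lem:dist}
W.h.p.\ $G$ is connected. For each integer $j\ge1$ there is an integer $D_j$ such that w.h.p.\ any two vertices at distance at most $j$ have graph distance at most $D_j$.
\end{lemma}

\begin{lemma}\label{lem:est}
For each integer $j\ge1$ there is $N_j$ such that, for every fixed $K$, w.h.p.\ the following holds in the chart at every vertex $u$. After at most $N_j$ cliques are removed, all remaining vertices $w,w'$ within distance $K$ of $u$ satisfy $|\Delta(w,w')-\delta(p_w,p_{w'})|\le1/j$.
\end{lemma}

The algorithm uses constants $J$, $\eta$ and $M$, chosen below. It searches for states that share the properties just listed.

\begin{definition}[Layout]
Let $U$ be a set of vertices and $u\in U$. A \emph{layout} of $(U,u)$ assigns to each $w\in U$ a state $q_w=(y_w,\tau_w)$ with $y_w\in\eta\Z^t$, such that:
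\begin{enumerate}[label=(L\arabic*),nosep,leftmargin=*]
\item $h(q_w,q_{w'})\le1/J$ for edges $ww'$, and $h(q_w,q_{w'})\ge-1/J$ for distinct non-adjacent $w,w'$;
\item $\|y_w\|\le(a+1)\,d_G(u,w)$ for all $w$;
\item for each $j\le J$, one can remove at most $N_j$ cliques from $U$ so that all remaining pairs satisfy $|\Delta(w,w')-\delta(q_w,q_{w'})|\le2/j$.
\end{enumerate}
\end{definition}

\begin{algorithm}[h]
\caption{Recovery by local layouts}\label{alg}
\begin{algorithmic}[1]
\STATE Find a spanning tree $T$ of $G$. Stop if there is none.
\FOR{each edge $uv$ of $T$}
\STATE Compute $W=\{w:d_G(u,w)\le D_{J+2}\}$.
\FOR{$i=1,\dots,\lceil16\log n\rceil$}
\STATE Let $U$ consist of $u$, $v$ and $M$ independent uniform samples from $W$.
\STATE Search exhaustively for a layout of $(U,u)$. If one is found, record the vote $\tau_u\tau_v$.
\ENDFOR
\STATE Let $s_{uv}$ be the majority vote, with ties broken arbitrarily.
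\ENDFOR
\RETURN the partition given by signs $\hat\sigma$ with $\hat\sigma_u\hat\sigma_v=s_{uv}$ on all edges of $T$.
\end{algorithmic}
\end{algorithm}

Correctness rests on the following deterministic statement. In it, $p$ plays the role of a true state and $q$ the role of a proposed state.

\begin{lemma}[Finite rigidity]\label{lem:finite}
Fix $\zeta<\zeta_*$ and sequences $(R_j)$, $(N_j)$. There is an integer $J$ with the following property. Let $\cR\subset\Omega\times\Omega$ be a finite set satisfying the conditions below, where $(p,q)$ and $(p',q')$ range over $\cR$.
\begin{enumerate}[label=(F\arabic*),nosep,leftmargin=*]
\item If $h(p,p')<-1/J$ then $h(q,q')\le1/J$. If $h(p,p')>1/J$ then $h(q,q')\ge-1/J$.
\item For each $j\le J$, if $\|p\|\le j$ then $\|q\|\le R_j$.
\item For each $j\le J$ there are $2N_j$ balls of radius $a+1$ in $\R^t$ such that $|\delta(q,q')-\delta(p,p')|\le3/j$ whenever the positions of $p$ and $p'$ lie outside these balls.
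\item Every state of norm at most $J$, apart from a set of volume at most $\zeta$, is within distance $2/J$ of some first coordinate $p$ in the same layer.
\end{enumerate}
Then $\sigma\tau$ has the same value for all $((x,\sigma),(y,\tau))\in\cR$ with $\|x\|\le a+1$.
\end{lemma}

\begin{proof}[Proof of recovery in Theorems~\ref{thm:gbm1} and~\ref{thm:gbmt}]
By \eqref{eq:budget}, choose $\xi\in(0,1)$ with $\zeta:=2/\lambda+2\xi<\zeta_*$. Let $R_j=(a+1)D_{j+1}$, take $N_j$ from Lemma~\ref{lem:est}, and take $J$ from Lemma~\ref{lem:finite}. Put $K=aD_{J+2}+J+2$. Condition on locations and clusters for which Lemma~\ref{lem:occ} holds with $\epsilon=1/J$ and these $\xi,K$, and Lemmas~\ref{lem:dist} and~\ref{lem:est} hold for $j\le J+2$. These are finitely many events, each of probability $1-o(1)$. Fix an edge $uv$ of $T$ and use the chart at $u$.

\emph{A layout always exists.} The function $\delta$ is uniformly continuous. So if $\eta=\eta(J)$ is small and $n$ is large, rounding the true states to the grid gives (L1), (L2) and, by Lemma~\ref{lem:est}, (L3).

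\emph{Most samples are good.} Call $U$ \emph{good} if it contains a vertex from each non-light site that meets the ball of radius $J+1$ about $u$. There are $O(1)$ such sites. Each has at least $\gamma L$ vertices, all of which lie in $W$, and $\#W\le CL$. A given site is thus missed with probability at most $(1-\gamma/C)^M$. Choose $M$ so that $U$ is good with probability at least $3/4$.

\emph{A good sample votes correctly.} Take any layout of a good sample, and let $\cR=\{(p_w,q_w):w\in U\}$. Then (L1) gives (F1), and (L2) with Lemma~\ref{lem:dist} gives (F2). The true positions of a clique lie in a ball of radius $a+1$, so (L3) and Lemma~\ref{lem:est} give (F3). A state of norm at most $J$ that violates the condition in (F4) lies in a light site. By Lemma~\ref{lem:occ}(a) these states have volume at most $2/\lambda+\xi+o(1)\le\zeta$, so (F4) holds. Lemma~\ref{lem:finite} now yields $\sigma_u\tau_u=\sigma_v\tau_v$, that is, $\tau_u\tau_v=\sigma_u\sigma_v$.

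By Hoeffding's inequality, $s_{uv}\ne\sigma_u\sigma_v$ with probability at most $n^{-2}$. A union bound over $T$ proves correctness.

All degrees are $O(L)$, so breadth-first search finds $W$ and the distances $d_G(u,\cdot)$ in time $O(L^2)$. One trial needs $O(1)$ adjacencies and values of $\Delta$, each found in time $O(L)$ from sorted adjacency lists. By (L2) it then examines $O(1)$ candidate layouts. The total time is $O(nL^2)$.
\end{proof}

\section{Connectivity of Vertex-Random and Random Annulus Graphs: Details}\label{sec:conn-detail}
\subsection{Proofs of Lemmas~\ref{lem:occ}, \ref{lem:holes} and~\ref{lem:expand}}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Call a family of sites \emph{local} if all its members meet one ball of radius $K$. A local family has at most $m=O(1)$ members, and there are $O(n)$ local families. The number $Y$ of vertices in a family is a sum of independent Bernoulli variables.

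(a) If the family has volume greater than $g/\lambda+\xi$, then $\E Y\ge(1+\lambda\xi/g)L$. For $s>0$,
\[
\Pr(Y\le m\gamma L)\le\exp\big(sm\gamma L-(1-e^{-s})(1+\lambda\xi/g)L\big).
\]
Taking $s$ large and then $\gamma$ small makes this $o(1/n)$. So w.h.p.\ no such local family consists only of light sites.

(b) Among more than $N$ irregular sites, at least $N/2$ deviate in the same direction. For their family, $|Y-\E Y|\ge\xi\E Y$, and $\E Y\ge c_0N\epsilon^tL$ with $c_0=c_0(t)>0$. Such a deviation has probability at most $2\exp(-\xi^2\E Y/3)$, which is at most $n^{-2}$ if $N$ is large in terms of $\epsilon,\xi$. Take a union bound over local families.

(c) Every local family has $\E Y=O(L)$, so $\Pr(Y>CL)\le n^{-2}$ for large $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
Let $\epsilon_0=\min\{b,a-b\}/10$. Form a set $P$ by choosing one point in each $\epsilon_0$-cell that has an empty site. Empty sites are irregular. So by Lemma~\ref{lem:occ}(b) there is $N\geq1$ such that w.h.p.\ no ball of radius $8aN$ contains more than $N$ points of $P$.

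Start with the closed geodesic balls of radius $4a$ about the points of $P$. While two balls intersect, replace them by one ball that contains both and whose radius is the sum of their radii. A ball of radius $4ak$ formed in this way contains at least $k$ points of $P$. The first ball with $k>N$ would have $k\le2N$, which is impossible. So the process ends with disjoint balls of radii at most $K_0=4aN$.

The holes are the concentric open balls with radii smaller by $2a$. They are more than $3a$ apart. Let $O$ be their complement. Points of $O$ are at geodesic distance at least $2a$ from $P$, so no site within distance $a$ of $O$ is empty.

Consider two vertices within distance $2\epsilon_0$ of a point $z\in O$. In the GBM they are adjacent. In the annulus graph they have a common neighbor, namely any vertex in the cell of a point at distance $(a+b)/2$ from $z$. Given a curve in $O$ between two vertices, choose points along it at spacing at most $\epsilon_0$, and a vertex in the cell of each point. This gives a path between the two vertices that stays within distance $2a$ of the curve. For $t\ge2$ the boundary of each hole is connected and lies in $O$. We can therefore follow a shortest geodesic and go around each hole that it meets, which proves the lemma in this case.

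For $t=1$ it remains to cross each hole. Choose $\epsilon<(a-b)/5$ with $s:=a-3\epsilon>1$, and use $\epsilon$-cells. The arcs of $O$ on the two sides of the hole are longer than $3a$. So there are an interval $D$ of length $s$ in the left arc and a translate $D+ks$, $k\in\Z$, in the right arc, both within $3a$ of this hole and more than $\epsilon$ from all holes. Suppose that, for some cluster and some $x\in D$, the sites of that cluster at $x,x+s,\dots,x+ks$ are all nonempty. One vertex from each of them then gives a path across the hole. Otherwise, each cluster has empty sites of total length at least $s$ within $3a$ of the hole. As $\lambda=1$, this contradicts Lemma~\ref{lem:occ}(a) with $\xi<s-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
It suffices to prove the lower bound $(1+\beta)|S_0|-O(\epsilon)$ with $\beta=\beta(t,b/a)>0$, since we can then take $\kappa=\beta/2$.

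Let $t\ge2$. The volume $|(S_0+z)\setminus S_0|$ is continuous in $z$, positive for $z\ne0$, and constant for $\|z\|>2a$. So there is $\beta\in(0,1]$ with $|S_0\cup(S_0+z)|\ge(1+2\beta)|S_0|$ whenever $\|z\|\ge b/2$. If $|A|\le\beta|S_0|$, the bound follows by using two points of $A$ at distance at least $b/2$. Otherwise the Brunn--Minkowski inequality $|A+S_\epsilon|^{1/t}\ge|A|^{1/t}+|S_\epsilon|^{1/t}$ gives
\[
|A+S_\epsilon|-|A|\ge|S_\epsilon|+t|A|^{1/t}|S_\epsilon|^{1-1/t}\ge(1+\beta)|S_\epsilon|.
\]

Let $t=1$. Put $\theta=a-b-6\epsilon$ and $A'=A+[0,\theta]$. Then $A+S_\epsilon$ is a translate of $A'\cup(A'+a+b)$. If $A'$ contains an interval of length $\ell\le a+b$, then $|(A'+a+b)\setminus A'|\ge\ell$. To see this, move each point of the interval by steps of $a+b$ until it first leaves $A'$. If $A'$ is an interval, then $|A'|\ge|A|+\theta$ and we can take $\ell=\theta+b/2$. If not, then $|A'|\ge|A|+2\theta$ and we can take $\ell=\theta$. In both cases $|A+S_\epsilon|-|A|\ge2\theta+\min\{\theta,b/2\}$, as required.
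\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:second} and~\ref{lem:window}}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $Y$ be the count. In each case a vertex is counted with probability $\pi=n^{-\mu+o(1)}$, whatever its location. If two vertices are more than $3a$ apart, the regions required to be empty are disjoint, and both vertices are counted with conditional probability $(1+o(1))\pi^2$. They are closer with probability $O(L/n)$, and then the conditional probability is $O(\pi)$. So $\E Y^2\le(1+o(1))(\E Y)^2+O(L)\E Y$. Since $\E Y=n^{1-\mu+o(1)}$, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Let $Y$ be the number of isolated vertices. Let $P_k$ be the fraction of $\bS$ covered by the annuli about $X_1,\dots,X_k$, and let $\mathcal E_k$ be the event that these $k$ points span no edge. For fixed $k$ we have $P_k=O(L/n)$, so the factorial moments satisfy
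\[
\E(Y)_k=(1+o(1))\,n^k\,\E\big[\mathbf 1_{\mathcal E_k}e^{-nP_k}\big].
\]
Split the points into \emph{groups}, the components obtained by linking points at distance at most $3a$. Different groups have disjoint annuli and no edges between them. Groups of given shapes, placed by independent uniform rotations, are more than $3a$ apart with probability $1-o(1)$. Hence
\begin{equation}\label{eq:moments}
\E(Y)_k=(1+o(1))\sum_{\Pi}\prod_{B\in\Pi}\chi_{\#B},\qquad
\chi_m=n^m\,\E\big[\mathbf 1_{\mathcal E_m}\mathbf 1_{\{\text{one group}\}}e^{-nP_m}\big],
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,k\}$. We have $\chi_1=ne^{-np_n}\to e^{-c}$.

For a group of $m\ge2$ points, let $s\le3am$ be the largest distance from $X_1$ to another point $X_i$. We claim that $nP_m\ge np_n+c_1sL$ for a constant $c_1>0$. If $s$ is below a small constant $s_0$, consider the geodesic radii from $X_i$ that point within an angle $\pi/4$ of the direction away from $X_1$. On each of them, the last stretch of length $s/2$ in the annulus of $X_i$ lies beyond the annulus of $X_1$. These stretches have total volume at least a constant times $s$. For $s\ge s_0$, use a chart and the positivity of $|(S_0+z)\setminus S_0|$. This proves the claim, and so
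\[
\chi_m=O(L^{m-1})\int_0^\infty s^{t(m-1)-1}e^{-c_1sL}\,ds=O\big(L^{-(t-1)(m-1)}\big).
\]
For $t\ge2$ this tends to zero. Then $\E(Y)_k\to e^{-kc}$, and $Y$ converges to a Poisson variable of mean $e^{-c}$.

For $t=1$, groups with $s\ge s_0$ contribute $o(1)$ to $\chi_m$. In any other group there are no edges, and $nP_m=np_n+2L(z_1+\dots+z_{m-1})$, where the $z_i$ are the gaps between consecutive points. Summing over the $m!$ orders gives
\[
\chi_m\to e^{-c}\,m!\Big(\int_0^\infty e^{-2z}dz\Big)^{m-1}=e^{-c}\,m!\,2^{1-m}.
\]
By \eqref{eq:moments} and the exponential formula, the limits $\mu_k$ of $\E(Y)_k$ satisfy
\[
\sum_{k\ge0}\frac{\mu_kz^k}{k!}=\exp\Big(e^{-c}\frac{2z}{2-z}\Big),\qquad|z|<2.
\]
The series converges absolutely at $z=-1$. The Bonferroni inequalities therefore give $\Pr(Y=0)\to\exp(-\frac23e^{-c})$.
\end{proof}

\section{The Geometric Block Model: Details}\label{sec:gbm-detail}
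\subsection{Proofs of Lemmas~\ref{lem:dist} and~\ref{lem:est}}
We write $B(x,r)$ for the closed ball in $\R^t$.

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Suppose that a component $\mathcal C$ of $G$ lies in a hole of Lemma~\ref{lem:holes}. In a chart, let $A_i$ be the closure of the union of the $\epsilon$-cells that contain a vertex of $\mathcal C\cap V_i$.

If $A_i\ne\emptyset$, then the sites of $V_i$ that meet $(A_i+B(0,a-3\epsilon))\setminus A_i$ are empty. By the Brunn--Minkowski inequality their volume is at least $\nu_a-O(\epsilon)$. If $A_i=\emptyset$, then the sites of $V_i$ within distance $b-3\epsilon$ of a vertex of $\mathcal C$ are empty, and their volume is at least $\nu_b-O(\epsilon)$. At least one $A_i$ is nonempty, so the total empty volume is at least $\nu_a+\nu_b-O(\epsilon)$. For small $\epsilon$ and $\xi$, this contradicts \eqref{eq:budget} and Lemma~\ref{lem:occ}(a).

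So every vertex in a hole has a path to the outside, which we stop at its first vertex outside that hole. With Lemma~\ref{lem:holes}, this shows that $G$ is connected. It also shows that two vertices at distance at most $j$ are joined by a path inside a ball whose radius depends only on $j,a,b,t$. For $\epsilon\le a$ every site is a clique, so a shortest such path uses at most two vertices of each site. Its length is therefore bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Apply Lemma~\ref{lem:occ}(b) with radius $K+a$ and with small $\epsilon\le a$ and $\xi$. Remove all sites within distance $a$ of an irregular site that meets the ball of radius $K+a$ about $u$. The removed sites are cliques, and their number is bounded independently of $K$.

Let $w,w'$ be remaining vertices within distance $K$ of $u$. Up to an error of $2$, the number $\#(N_G(w)\triangle N_G(w'))$ counts the vertices in a region which, for each cluster, is the symmetric difference of two balls. This region has volume $\delta(p_w,p_{w'})+o(1)$, and all sites meeting it are regular. The sites that meet it without lying inside it are within $\epsilon$ of one of four spheres, so they have volume $O(\epsilon)$. Thus $|\Delta(w,w')-\delta(p_w,p_{w'})|=O(\epsilon+\xi)+o(1)$, with an implied constant independent of $K$. Choose $\epsilon$ and $\xi$ small in terms of $j$.
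\end{proof}

\subsection{Proof of Lemma~\ref{lem:finite}}
We deduce the lemma from its limiting form.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\cR\subset\Omega\times\Omega$ be closed, let $F$ be its projection to the first factor, and let $Z=\Omega\setminus F$. Suppose that, with $(p,q)$ and $(p',q')$ ranging over $\cR$:
\begin{enumerate}[label=(R\arabic*),nosep,leftmargin=*]
\item $h(p,p')\,h(q,q')\ge0$;
\item $q$ stays bounded when $p$ stays bounded;
\item $\delta(q,q')-\delta(p,p')\to0$ as $\min\{\|p\|,\|p'\|\}\to\infty$;
\item $|Z|<\zeta_*$.
\end{enumerate}
Then $\sigma\tau$ has the same value for all $((x,\sigma),(y,\tau))\in\cR$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Suppose that there is a counterexample $\cR_J$ for every $J$. Pass to a subsequence that converges to a closed set $\cR$ in the sense of Kuratowski. This means that every point of $\cR$ is a limit of points of $\cR_J$, and that every accumulation point of such points lies in $\cR$. By a diagonal argument, we may also assume that each center in (F3), for each $j$, either converges or tends to infinity.

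Conditions (F1) and (F2) give (R1) and (R2). For fixed $j$, the balls of (F3) with convergent centers stay in a bounded set, and the others leave every bounded set. So $|\delta(q,q')-\delta(p,p')|\le3/j$ on $\cR$ when $\|p\|$ and $\|p'\|$ are large enough. This is (R3). If a state is non-exceptional in (F4) for infinitely many $J$, then by (F2) it lies in $F$. Fatou's lemma gives $|Z|\le\zeta$, which implies (R4).

Each $\cR_J$ has an element with $\sigma\tau=1$ and an element with $\sigma\tau=-1$, both with $\|x\|\le a+1$. By (F2) they stay bounded, so both values occur in $\cR$. This contradicts Theorem~\ref{thm:rigid}.
\end{proof}

It remains to prove Theorem~\ref{thm:rigid}. We first show that $\cR$ mostly agrees with an exact symmetry near infinity. We then carry this agreement inward by steps of length $a$.

\subsection{Rigidity at infinity}
By (R2), $F$ is closed and $\cR$ has compact fibers over $F$. Choose a Borel map $\Phi:F\to\Omega$ with $(p,\Phi(p))\in\cR$, for instance the lexicographically least one. Let $F^*$ be the set of density points of $F$ in $F$ at which $\Phi$ is approximately continuous. Then $|F\setminus F^*|=0$. We claim that
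\begin{equation}\label{eq:tight}
p,p'\in F^*,\quad h(p,p')=0\quad\Longrightarrow\quad h(\Phi(p),\Phi(p'))=0.
\end{equation}
Indeed, each of the sets $\{h(p,\cdot)<0\}$ and $\{h(p,\cdot)>0\}$ has density $1/2$ at $p'$. So each contains points of $F$ whose images tend to $\Phi(p')$, and (R1) gives both inequalities.

A \emph{symmetry} of $\Omega$ applies one isometry of $\R^t$ to both layers and possibly exchanges the layers. Symmetries preserve $h$. For a symmetry $I$, let
\[
A_I=\{p\in F:\Phi(p)=I(p)\}.
\]
Translations act on states by $(x,\sigma)+z=(x+z,\sigma)$. The space $\R^t$ has one \emph{end} if $t\ge2$, and the two ends $\pm\infty$ if $t=1$.

\begin{lemma}\label{lem:end}
For each end there is a symmetry $I$ such that, for almost every $p\in\Omega$, we have $p+ak\in A_I$ for all $k\in\Z^t$ far enough toward that end. Consequently, the volume of the complement of $A_I$ in a ball of fixed radius tends to $0$ as the center tends to that end.
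\end{lemma}

For $t\ge2$ we use the following finite form of the Beckman--Quarles theorem \cite{BQ}.

\begin{theorem*}[Tyszka {\cite[Theorem 1]{Tys}}]
Let $t\ge2$, and let $x,y\in\R^t$ be such that $\|x-y\|$ is algebraic. There is a finite set $T\subset\R^t$ containing $x$ and $y$ such that every map $T\to\R^t$ that preserves all unit distances also preserves the distance between $x$ and $y$.
\end{theorem*}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
The second assertion follows from the first by dominated convergence on $[0,a)^t$. We prove the first for each layer separately, and then compare the layers.

For states in different layers, $\delta\ge2(\nu_a-\nu_b)$. For states in the same layer, $\delta=\varphi(\|x-x'\|)$, where $\varphi$ is continuous, vanishes at $0$, increases strictly on $[0,2a]$ and is constant afterwards. By (R3) there is thus $\epsilon>0$ such that two far-out points of $F$ in the same layer, at distance at most $\epsilon$, have images in the same layer. Since $|Z|<\infty$, the distance from a state to $F^*$ tends to $0$ at infinity. Chaining nearby points shows that, far toward the given end,
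\[
\Phi(x,\sigma)=(f_\sigma(x),\tau_\sigma)
\]
with $\tau_\sigma$ independent of $x$. Fix $\sigma$, write $f=f_\sigma$, and let $E$ be the set of these far-out $x$ with $(x,\sigma)\in F^*$. By \eqref{eq:tight}, $f$ preserves the distance $a$ on $E$. We look for an isometry $I_\sigma$ such that, for almost every $x$, we have $f=I_\sigma$ at all far-out points of $x+a\Z^t$.

\emph{One layer, $t\ge2$.} For $m\ge1$, let $\Lambda_m=\frac am\Z^t$ and $Q_m=\frac am\{-1,0,1\}^t$. Scale Tyszka's theorem by $a$ and apply it to all pairs in $Q_m$. This gives a finite set $T_m\supset Q_m$ such that every map on $T_m$ that preserves the distance $a$ is isometric on $Q_m$. We have
\[
\int_{[0,a/m)^t}\#\{(k,z)\in\Lambda_m\times T_m:x+k+z\notin E\}\,dx=\#T_m\cdot|\R^t\setminus E|<\infty.
\]
So for almost every $x$, the set $x+k+T_m$ lies in $E$ for all but finitely many $k\in\Lambda_m$. For these $k$, the map $f$ agrees on $x+k+Q_m$ with an isometry of $\R^t$. Neighboring $k$ give the same isometry, because their sets $x+k+Q_m$ share an affinely spanning subset. A lattice with a box removed is connected, since $t\ge2$. Hence $f$ agrees with a single isometry $I^x$ at all but finitely many points of $x+\Lambda_m$.

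As $\Lambda_1\subset\Lambda_m$, the isometry $I^x$ does not depend on $m$. So the measurable map $x\mapsto I^x$ is invariant, almost everywhere, under the dense group $\bigcup_m\Lambda_m$. It is therefore almost everywhere equal to a constant $I_\sigma$.

\emph{One layer, $t=1$.} By (R3) and the properties of $\varphi$, we have $|f(x)-f(x')|=|x-x'|+o(1)$ as $x,x'\in E$ tend to the end with $|x-x'|\le a$. So on each far-out interval of length $a$, the map $f$ is within $o(1)$ of an isometry. Intervals that share at least half their length give the same orientation. Hence there is a sign $s$ with
\begin{equation}\label{eq:orient}
f(x')-f(x)=s(x'-x)+o(1)\qquad(|x-x'|\le a).
\end{equation}
Since $f$ preserves the distance $a$, we get $f(x+a)-f(x)=sa$ exactly, for far-out $x,x+a\in E$. As $|Z|<\infty$, for almost every $x$ all far-out points $x+ak$ lie in $E$. Then $f(x+ak)-s(x+ak)$ is eventually constant in $k$. By \eqref{eq:orient} this constant does not depend on $x$, which defines $I_\sigma$.

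\emph{Comparing the layers.} Let $E_\sigma=\{x:(x,\sigma)\in F,\ \Phi(x,\sigma)=(I_\sigma x,\tau_\sigma)\}$. By dominated convergence again, $E_\sigma$ misses only $o(1)$ volume of far-out balls of fixed radius. Put $r=a$ if $\tau_1=\tau_{-1}$, and $r=b$ otherwise. Let $x\in E_1$ tend to the end, and put $x'=I_{-1}^{-1}I_1x$. By (R1), the set $E_{-1}$ meets $B(x,b)\triangle B(x',r)$ in a null set. So the two balls eventually intersect, and the volume of their symmetric difference tends to $0$. This forces $r=b$ and $x'-x\to0$. The map $x\mapsto x'-x$ is affine and tends to $0$ along a set of asymptotically full density, so it vanishes. Thus $\tau_1\ne\tau_{-1}$ and $I_1=I_{-1}$, and together they define the symmetry $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $I$ be a symmetry and $(p,q)\in\cR$. For $p'\in A_I$, condition (R1) says that $h(p,p')\,h(I^{-1}q,p')\ge0$. Therefore
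\begin{equation}\label{eq:free}
A_I\cap\big(\cN(p)\triangle\cN(I^{-1}q)\big)\subset\partial\cN(p)\cup\partial\cN(I^{-1}q).
\end{equation}
The right side is a null set. We will move the set $\cN(p)\triangle\cN(I^{-1}q)$ into $Z$ by steps of length $a$. The only obstacle is a step at which the agreement with $I$ ends at a point of $F$.

For a unit vector $e$, call $p\in A_I$ an \emph{$e$-turn} of $A_I$ if $p$ is a density point of $A_I$ and $p+ae\in F\setminus A_I$.

\begin{lemma}\label{lem:transport}
Let $D$ be a measurable subset of one layer, contained in a slab of width $a$ orthogonal to $e$, with $|D\cap A_I|=0$. Suppose that for almost every $p\in D$ there is $k\ge1$ with $p-kae\in A_I$. Suppose also that the $e$-turns in $\bigcup_{k\ge1}(D-kae)$ form a null set. Then
\[
\Big|Z\cap\bigcup_{k\ge0}(D-kae)\Big|\ge|D|.
\]
\end{lemma}

\begin{proof}
For almost every $p\in D$, the first point $p-kae$ in $A_I$ has $k\ge1$, is a density point of $A_I$, and is not an $e$-turn. The previous point $p-(k-1)ae$ is not in $A_I$, so it is in $Z$. Thus $\sum_{k\ge0}\mathbf 1_Z(p-kae)\ge1$ almost everywhere on $D$. Integrate over $D$, noting that the translates $D-kae$ are disjoint up to null sets.
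\end{proof}

\begin{lemma}\label{lem:turn}
If $(x,\sigma)$ is an $e$-turn of $A_I$, then $I^{-1}\Phi(x+ae,\sigma)=(x+be,-\sigma)$. If $t\ge2$, the $e$-turns form a null set.
\end{lemma}

\begin{proof}
Let $p=(x+ae,\sigma)$ and $\tilde p=I^{-1}\Phi(p)$, so that $\tilde p\ne p$. The sets $\cN(p)$ and $\cN(\tilde p)$ meet layer $\sigma$ in two balls. By \eqref{eq:free}, their symmetric difference has density $0$ at $x$. The first ball has $x$ on its boundary with inner normal $e$, and hence so does the second. If $\tilde p$ were in layer $\sigma$, the second ball would have radius $a$, and then $\tilde p=p$. So $\tilde p$ is in the other layer, the radius is $b$, and $\tilde p=(x+be,-\sigma)$.

Let $Q=\{z:\|z-ae\|<a,\ \|z-be\|>b\}$. By \eqref{eq:free}, the set $(x+Q)\times\{\sigma\}$ is disjoint from $A_I$. So no two $e$-turns in the same layer differ by an element of $Q$. For $t\ge2$, the origin lies in the closure of $Q$. By Steinhaus's theorem, the difference set of a set of positive measure contains a neighborhood of the origin. Hence the $e$-turns form a null set.
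\end{proof}

On the line, the origin is not in the closure of $Q$. There we exclude turns by showing that they cost too much volume.

\begin{lemma}\label{lem:line}
Let $t=1$. The two ends have the same symmetry $I$, and $A_I$ has no $e$-turns for $e=\pm1$.
\end{lemma}

\begin{proof}
Put $\theta=a-b$ and $m=\min\{2\theta,a\}$, so that (R4) reads $|Z|<2m$. Let $I^-$ and $I^+$ be the symmetries at $-\infty$ and $+\infty$, and write $A^\pm=A_{I^\pm}$. A \emph{left turn} is a $(+1)$-turn of $A^-$, and a \emph{right turn} is a $(-1)$-turn of $A^+$. For a left turn $(x,\sigma)$, compare $\cN(x+a,\sigma)$ with $\cN(x+b,-\sigma)$. By Lemma~\ref{lem:turn} and \eqref{eq:free}, the set $A^-$ is disjoint from both
\begin{equation}\label{eq:intervals}
(x-\theta,x+\theta)\times\{-\sigma\}\qquad\text{and}\qquad(x+2b,x+2a)\times\{\sigma\}.
\end{equation}

\emph{Step 1. If there is a left turn at position $x_0$, then there is a left turn $(x,\sigma)$ with $x\le x_0$ and}
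\begin{equation}\label{eq:left}
\big|Z\cap\big((-\infty,x+a/2)\times\{-\sigma\}\big)\big|\ge m.
\end{equation}
Let $\ell$ be the infimum of the positions of left turns. It is finite, by \eqref{eq:intervals} and the second assertion of Lemma~\ref{lem:end}. Choose a left turn $(x,\sigma)$ with $x\le x_0$ and $x<\ell+\theta$. Let $D=(x-\theta,x-\theta+m)\times\{-\sigma\}$, which is disjoint from $A^-$. Its translates $D-ka$, $k\ge1$, lie to the left of $x-\theta<\ell$, so they contain no left turn. By Lemma~\ref{lem:end}, we may apply Lemma~\ref{lem:transport} with $e=1$. Since $m-\theta\le a/2$, this gives \eqref{eq:left}. The mirror image of this statement holds for right turns.

\emph{Step 2. There cannot be a left turn at $x$ and a right turn at $x'\ge x+a$.} Otherwise, Step 1 and its mirror image give $Z$ measure at least $m$ to the left of $x+a/2$, and at least $m$ to the right of $x'-a/2$. This contradicts $|Z|<2m$.

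\emph{Step 3. $I^-=I^+$.} Suppose not. Then $A^-\cap A^+$ has at most one point in each layer. Since $|Z|<2a$, some layer $\sigma$ meets $Z$ in measure less than $a$. So for a set of $x$ of positive measure, the progression $(x+a\Z)\times\{\sigma\}$ lies in $F$. For almost every such $x$, the progression lies in $A^-$ far to the left and in $A^+$ far to the right, avoids $A^-\cap A^+$, and meets each of $A^\pm$ only in density points. Its maximal initial segment in $A^-$ then ends at a left turn, and its maximal final segment in $A^+$ begins at a right turn. The two segments are disjoint, which contradicts Step 2.

\emph{Step 4. There are no turns.} Now $A^-=A^+$. If there is a left turn, take $(x,\sigma)$ as in Step 1, and let $D=(x+2a-m,x+2a)\times\{\sigma\}$. Since $m\le2\theta$, \eqref{eq:intervals} shows that $D$ is disjoint from $A^+$. By Step 2, the translates $D+ka$, $k\ge1$, contain no right turn. Lemma~\ref{lem:transport} with $e=-1$ shows that $Z$ has measure at least $m$ in layer $\sigma$. Together with \eqref{eq:left}, this gives $|Z|\ge2m$, a contradiction. Right turns are excluded in the same way.
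\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $e_1$ be the first coordinate vector. By Lemmas~\ref{lem:end}, \ref{lem:turn} and~\ref{lem:line}, in every dimension there is a symmetry $I$ with two properties. First, for almost every $p$, both $p+kae_1$ and $p-kae_1$ lie in $A_I$ for all large $k$. Second, the $(\pm e_1)$-turns of $A_I$ form a null set. It suffices to show that $p$ and $I^{-1}q$ lie in the same layer for every $(p,q)\in\cR$.

Suppose instead that $p=(x,\sigma)$ and $I^{-1}q=(y,-\sigma)$. The sets
\[
D=\big(B(x,a)\setminus B(y,b)\big)\times\{\sigma\},\qquad D'=\big(B(y,a)\setminus B(x,b)\big)\times\{-\sigma\}
\]
each have volume at least $\nu_a-\nu_b$. By \eqref{eq:free} they meet $A_I$ in null sets. Cut $D$ by the hyperplane through $x$ orthogonal to $e_1$. Each half lies in a slab of width $a$. Apply Lemma~\ref{lem:transport} to each half, with steps directed away from the hyperplane. The two families of translates lie on opposite sides of it, so $Z$ has volume at least $|D|$ in layer $\sigma$. The same argument, with the hyperplane through $y$, gives volume at least $|D'|$ in layer $-\sigma$. Hence $|Z|\ge2(\nu_a-\nu_b)\ge\zeta_*$, which contradicts (R4).
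\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} E.~Abbe, F.~Baccelli and A.~Sankararaman. Community detection on Euclidean random graphs. \emph{Information and Inference}, 10(1):109--160, 2021.
\bibitem{ABH} E.~Abbe, A.~S. Bandeira and G.~Hall. Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory}, 62(1):471--487, 2016.
\bibitem{ABD} K.~Avrachenkov, A.~Bobu and M.~Dreveton. Higher-order spectral clustering for geometric graphs. \emph{J. Fourier Anal. Appl.}, 27, 2021.
\bibitem{AKL} K.~Avrachenkov, B.~R.~V. Kumar and L.~Leskel\"a. Community detection on block models with geometric kernels. arXiv:2403.02802.
\bibitem{BQ} F.~S. Beckman and D.~A. Quarles. On isometries of Euclidean spaces. \emph{Proc. Amer. Math. Soc.}, 4:810--815, 1953.
\bibitem{CTL} E.~Chien, A.~M. Tulino and J.~Llorca. Active learning in the geometric block model. In \emph{AAAI}, 2020.
\bibitem{DDHM} V.~Dani, J.~D\'iaz, T.~P. Hayes and C.~Moore. Reconstruction of random geometric graphs: breaking the $\Omega(r)$ distortion barrier. arXiv:2107.14323.
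\bibitem{GMPS0} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. The geometric block model. In \emph{AAAI}, 2018.
\bibitem{GMPS} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. Connectivity in random annulus graphs and the geometric block model. arXiv:1804.05013. Conference version in \emph{APPROX/RANDOM}, 2019.
\bibitem{GMPS2} S.~Galhotra, A.~Mazumdar, S.~Pal and B.~Saha. Community recovery in the geometric block model. \emph{J. Mach. Learn. Res.}, 24(338):1--53, 2023.
\bibitem{GJ1} J.~Gaudio and A.~Jin. Exact recovery in the geometric SBM. arXiv:2512.22773.
\bibitem{GJ2} J.~Gaudio and A.~Jin. Exact recovery in the geometric hidden community model. arXiv:2601.17591.
\bibitem{GNW} J.~Gaudio, X.~Niu and E.~Wei. Exact community recovery in the geometric SBM. In \emph{SODA}, 2024.
\bibitem{Gil} E.~N. Gilbert. Random plane networks. \emph{J. Soc. Indust. Appl. Math.}, 9(4):533--543, 1961.
\bibitem{HOS} M.~Hoeneveld, M.~Otto and R.~Sala. Discretization-free exact recovery in geometric community detection. arXiv:2609.01635.
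\bibitem{Hu} W.~Hu. Dimension-uniform connectivity laws and hitting times for spherical random geometric graphs. arXiv:2611.30377.
\bibitem{MNS} E.~Mossel, J.~Neeman and A.~Sly. Consistency thresholds for the planted bisection model. In \emph{STOC}, 2015.
\bibitem{Pen} M.~D. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{Pen2} M.~D. Penrose. Connectivity of soft random geometric graphs. \emph{Ann. Appl. Probab.}, 26(2):986--1028, 2016.
\bibitem{Tys} A.~Tyszka. Discrete versions of the Beckman--Quarles theorem. \emph{Aequationes Math.}, 59:124--133, 2000. arXiv:math/9904047.
\end{thebibliography}
\end{document}
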